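\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\hh}{{\mathbf h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Commuting pairs and Hodge numbers of quintic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yu's theorem that $43$ given pairs of integers are Hodge numbers of crepant resolutions of Gorenstein quotients of smooth quintic threefolds. Diagonal groups are treated by closed formulas, and each remaining case by a one-line sum. The same sum produces one more pair, $(3,11)$.
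\end{abstract}

\maketitle

\section{Introduction}

It is not known which pairs of integers occur as the Hodge numbers $(h^{1,1},h^{2,1})$ of a Calabi-Yau threefold, and finite quotients are a basic source of examples. If $G$ is a Gorenstein group of automorphisms of a smooth quintic threefold $X$ (i.e., $G$ preserves the holomorphic $3$-form), then $X/G$ has a Calabi-Yau resolution $\widehat{X/G}$. After earlier work on special groups (for example \cite{GP90}, \cite{BD96}, \cite{St12}), Yu \cite{Yu15} obtained $43$ pairs in this way. The proof in \cite{Yu15} starts from the classification results of \cite{OY19}, tabulates fixed loci and ages for each type of automorphism, and then goes through the conjugacy classes and centralizers of each group. Two of the $43$ cases are written out there.

The purpose of this note is to prove all $43$ cases (Theorem \ref{thm:main}) without the classification, without computing any age or fixed locus, and without listing the conjugacy classes of $G$. There are two steps. First, the even and odd Betti sums already determine $h^{1,1}$ and $h^{2,1}$, and they do not depend on ages. This expresses both Hodge numbers as sums over commuting pairs of matrices (Theorem \ref{thm:formula}), which we evaluate in closed form for three families of diagonal groups. Second, we sort the commuting pairs of a larger group by their image modulo a diagonal normal subgroup. Only ten correction terms occur (Lemmas \ref{lem:perm} and \ref{lem:oct}), and each remaining case becomes one line of Table \ref{tab:main}.

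Theorem \ref{thm:formula} is a numerical form of the Landau-Ginzburg/Calabi-Yau correspondence. Its right-hand sides count the states of Vafa and Intriligator-Vafa (\cite{Va89}, \cite{IV90}), and the traces in it go back to Wall \cite{Wa80}. Chiodo and Ruan \cite{CR11} proved the correspondence for diagonal groups, and we borrow their idea of arguing coset by coset. The closest earlier work is that of D.~Mukai \cite{Mu17}, who computed the Landau-Ginzburg Hodge numbers of the groups in Yu's table and compared them with Yu's values. Here the formula is proved first, for all groups, and the values are deduced from it. Splitting an orbifold sum along abelian subgroups is a device from conformal field theory \cite{Gi88}. The groups giving the $43$ pairs are taken from \cite{Yu15}, and the quintics are adapted from \cite{Yu15} and \cite{OY19}.

\medskip
\noindent
{\bf Notations and conventions.} We put $\xi_k=e^{2\pi\sqrt{-1}/k}$ and $\mu_k=\la\xi_k\ra$. Scalars and permutations are identified with the corresponding $5\times5$ matrices, and $\sim$ means conjugate in $\GL(5,\C)$. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. We write $e$ for the topological Euler number and $C_n$ for a cyclic group of order $n$. Two subgroups of the alternating group $A_5$ are fixed throughout:
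\[
V_4=\la(12)(34),(13)(24)\ra,\qquad D_{10}=\{i\mapsto \pm i+c \pmod 5\}.
\]

\section{McKay correspondence and sums over commuting pairs}

\begin{definition}
A finite group $\Gamma$ with $\mu_5\subset\Gamma\subset\SL(5,\C)$ is {\it admissible} if it fixes a quintic form $F$ defining a smooth threefold $X\subset\P^4$.
\end{definition}

In this case $G=\Gamma/\mu_5$ is a subgroup of $\Aut(X)$. It is Gorenstein, because the $3$-form is the residue of $\sum_i(-1)^ix_i\,dx_1\wedge\cdots\widehat{dx_i}\cdots\wedge dx_5/F$. Conjugates of $\Gamma$, and subgroups containing $\mu_5$, are again admissible. We recall the McKay correspondence.

\begin{theorem}[{\cite[Theorem 1.2]{BKR01}, \cite[Theorem 6.14, Corollary 6.15]{BD96}}]\label{thm:mckay}
The quotient $X/G$ has a projective crepant resolution $\widehat{X/G}$, and
\[
h^{p,q}(\widehat{X/G})=\sum_{\{g\}}\sum_{j=0}^{2}\dim H^{p-j,\,q-j}(X^g_j)^{C_G(g)}.
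\]
Here $\{g\}$ runs over the conjugacy classes of $G$, and $X^g=X^g_0\sqcup X^g_1\sqcup X^g_2$ is the decomposition of the fixed locus according to the age of $g$ on the tangent space of $X$.
\end{theorem}

Only the identity has age $0$, so $\widehat{X/G}$ has $h^{1,0}=h^{2,0}=0$ and $h^{3,0}=1$. Its even and odd Betti numbers therefore add up to $2+2h^{1,1}$ and $2+2h^{2,1}$ respectively.

For a matrix $g$, let $W_g\subset\C^5$ be its space of fixed vectors and $C(g)$ its centralizer in $\Gamma$. Put $n(g)=\dim W_g$ and $n(g,h)=\dim(W_g\cap W_h)$. For $g\in\Gamma$ we set
\[
m(g)=\frac{(-1)^{n(g)}}{|C(g)|}\sum_{h\in C(g)}(-4)^{n(g,h)}.
\]

\begin{theorem}\label{thm:formula}
Let $\Gamma$ be admissible. Then the Hodge numbers of $\widehat{X/G}$ satisfy
\[
2+2h^{1,1}=\sum_{\{g\}:\ n(g)\ \mathrm{even}}m(g),\qquad
2+2h^{2,1}=\sum_{\{g\}:\ n(g)\ \mathrm{odd}}m(g),
\]
where $\{g\}$ runs over the conjugacy classes of $\Gamma$.
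\end{theorem}

\begin{proof}
The shifts of total degree in Theorem \ref{thm:mckay} are even. So the left-hand sides are the even and odd Betti sums of $\{(g,x)\in G\times X\mid gx=x\}/G$. For each such pair $(g,x)$, exactly one lift $\gamma\in\C^*\Gamma$ of $g$ fixes the vectors of the line $x$. Hence this space is
\[
\coprod_{\{\gamma\}}X_\gamma/C(\gamma),\qquad X_\gamma=X\cap\P(W_\gamma),
\]
where $\{\gamma\}$ runs over the $\Gamma$-conjugacy classes in $\C^*\Gamma$. Fix $\gamma$, and write $n=n(\gamma)$, $C=C(\gamma)$.

If $\gamma\notin\Gamma$, then $\gamma$ multiplies $F$ by a scalar different from $1$. Thus $X_\gamma=\P(W_\gamma)$, and $\gamma$ contributes $n$ even classes.

Let $\gamma\in\Gamma$ and $n\geq1$. At a vector fixed by a subgroup of $\Gamma$, the differential of $F$ is an invariant linear form, so it is determined by its restriction to the fixed space of that subgroup. Therefore the restriction of $F$ to such a fixed space has no nonzero critical point. In particular $X_\gamma$ is a smooth hypersurface in $\P^{n-1}$ (empty if $n=1$). By the Lefschetz theorem, $H^*(X_\gamma)^C$ consists of $n-1$ powers of the hyperplane class and a primitive part in degree $n-2$, of dimension $m'$ say. The complement of $X_\gamma/C$ in $\P(W_\gamma)/C$ is $M/C$, where $M=\{v\in W_\gamma\mid F(v)=1\}$. For $h\in C$, the fixed set $M^h$ is the Milnor fibre of an isolated homogeneous singularity of degree $5$ in $n(\gamma,h)$ variables, so $e(M^h)=1-(-4)^{n(\gamma,h)}$ by \cite{MO70}. Since $e(M/C)$ is the mean of the $e(M^h)$, we get
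\[
n=e(\P(W_\gamma)/C)=\bigl(n-1+(-1)^nm'\bigr)+\bigl(1-(-1)^nm(\gamma)\bigr),
\]
that is, $m'=m(\gamma)$. Thus $\gamma$ contributes $n-1$ to the even sum and $m(\gamma)$ to the sum with the parity of $n$. This is also true for $\gamma\in\Gamma$ with $n=0$, since then $X_\gamma=\emptyset$ and $m(\gamma)=1$.

It remains to show that
\[
\sum_{\{\gamma\}}\bigl(n(\gamma)-[\gamma\in\Gamma]\bigr)
=\frac1{|\Gamma|}\sum_{\gamma\in\C^*\Gamma}|C(\gamma)|\bigl(n(\gamma)-[\gamma\in\Gamma]\bigr)
\]
is zero. On a coset $\C^*g$ the centralizer is constant, the numbers $n(\gamma)$ add up to $5$, and exactly $5$ elements lie in $\Gamma$. So every coset contributes zero.
\end{proof}

In particular the pair $\hh(\Gamma):=(h^{1,1},h^{2,1})$ depends only on $\Gamma$. Theorem \ref{thm:formula} can be written as
\[
|\Gamma|\,\hh(\Gamma)=\sum_{g,h\in\Gamma,\ gh=hg}w(g,h),\qquad
w(g,h)=\tfrac12(-4)^{n(g,h)}\nu(g)-[g=1]\,(1,1),
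\]
where $\nu(g)=(1,0)$ for $n(g)$ even and $\nu(g)=(0,-1)$ for $n(g)$ odd. All we need about $w$ is that it does not involve $\Gamma$ and is invariant under conjugation in $\GL(5,\C)$.

Let $\Delta\supset\mu_5$ be an abelian normal subgroup of $\Gamma$, and let $S=\Gamma/\Delta$. For a subgroup $B\subset S$, define $\delta(\Delta,B)=|\Delta|^{-1}\sum w(g,h)$, summed over the commuting pairs whose images in $S$ generate $B$. Then
\begin{equation}\label{eq:sum}
|S|\,\hh(\Gamma)=\hh(\Delta)+\sum_{1\neq B\subset S,\ B\text{ abelian}}\delta(\Delta,B).
\end{equation}

\begin{lemma}\label{lem:coprime}
Suppose $\Gamma=\Delta\rtimes S$. Let $B\subset S$ be abelian of order prime to $|\Delta|$, and let $Z$ be its centralizer in $\Delta$. Then $\delta(\Delta,B)=\delta(Z,B)$, where the latter is computed in $Z\times B$.
\end{lemma}

\begin{proof}
A pair counted in $\delta(\Delta,B)$ generates an abelian group with a unique subgroup $B'$ of order $|B|$, and $B'$ is a complement to $\Delta$ in $\Delta B$. By the Schur-Zassenhaus theorem, the complements are the $|\Delta|/|Z|$ conjugates of $B$, so they contribute equally. The pairs with $B'=B$ are exactly the pairs in $Z\times B$ whose images generate $B$.
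\end{proof}

\section{Gorenstein actions on six quintics and their Hodge numbers}

\begin{notation}
We use three families of diagonal subgroups of $\SL(5,\C)$.

(1) For $0\leq k\leq3$, let $R_k=\{\Diag(\xi_5^{f(1)},\dots,\xi_5^{f(5)})\mid f\in\mathbb F_5[x],\ \deg f\leq k\}$. Thus $R_0=\mu_5$, and $R_3$ consists of all diagonal matrices of determinant $1$ with entries in $\mu_5$.

(2) For a finite group $H\subset(\C^*)^2$, let $T(H)=\mu_5\times\{\Diag(s,s^{-1},t,t^{-1},1)\mid(s,t)\in H\}$. We write $T_k=T(\la(\xi_k,\xi_k^4)\ra)$ and $T_{j,k}=T(\mu_j\times\mu_k)$.

(3) For a finite diagonal $2$-group $H\subset\SL(3,\C)$, let $U(H)=\mu_5\times\{\Diag(h,1,1)\mid h\in H\}$. We write $U_i=U(H_i)$, where
\[
H_1=\{h\mid h^2=1\},\quad H_2=\la\Diag(\xi_4,\xi_4,-1)\ra,\quad H_3=H_1H_2,\quad H_4=\la\Diag(\xi_8,\xi_8^3,-1)\ra.
\]

The involutions $(12)(34)$, $(13)(24)$, $(14)(23)$ send $(s,t)$ to $(s^{-1},t^{-1})$, $(t,s)$, $(t^{-1},s^{-1})$, and $D_{10}$ preserves the degree of $f$. So we can form the groups
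\begin{equation}\label{eq:groups}
R_k\rtimes A_5\ \ (k=0,3),\qquad R_k\rtimes D_{10}\ \ (k=1,2),\qquad T_k\rtimes V_4\ \ (k=3,5,15),\qquad T_{5,5}\rtimes V_4.
\end{equation}
\end{notation}

\begin{lemma}\label{lem:smooth}
The groups \eqref{eq:groups} and the groups in Table \ref{tab:diag} are admissible.
\end{lemma}

\begin{proof}
The group $U_4$ is conjugate to a subgroup of the group $\Omega$ in Lemma \ref{lem:omega} below. Since $T_{3,5}\sim T_{1,5}\times\la(125)\ra$, every other group is conjugate to a subgroup of one of the following five, each shown with an invariant form:
\begin{align*}
R_3\rtimes A_5:&\quad x_1^5+x_2^5+x_3^5+x_4^5+x_5^5,\\
T_{15}\rtimes V_4:&\quad x_1x_4(x_1^3+x_4^3)+x_2x_3(x_2^3+x_3^3)+x_5^5,\\
T_{20}:&\quad x_4(x_1^4+x_4^4)+x_3(x_2^4+x_3^4)+x_5^5,\\
U_3:&\quad c_1x_1^4x_4+c_2x_3^4x_4+c_3x_1x_2x_3^3+c_4x_2^4x_5+c_5x_4^5+x_5^5,\\
T_{12}:&\quad c_1x_1^4x_4+c_2x_3^4x_4+c_3x_1x_2x_3^3+c_4x_2^4x_3+c_5x_3x_4^4+c_6x_1x_2x_4^3+x_5^5.
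\end{align*}
Here the $c_i$ are general. The first three forms are sums of fifth powers and square-free binary forms in separate variables, so they define smooth threefolds.

For the last two, Bertini's theorem shows that every monomial vanishes at a singular point. For $U_3$ this gives $x_4=x_5=0$, and then $\partial_5F=c_4x_2^4$. For $T_{12}$ it gives $x_5=x_3x_4=0$, and by symmetry we may assume $x_4=0$. Since also $x_2x_3=0$, we then have $\partial_3F=c_4x_2^4$. In both cases the point lies on the line $x_2=x_4=x_5=0$. On this line $\partial_2F=c_3x_1x_3^3$ and $\partial_4F=c_1x_1^4+c_2x_3^4$ have no common zero.
\end{proof}

Our sixth quintic has octahedral symmetry. Write the coordinates as $(x,y,u_1,u_2,z)$ and put $u_3=-u_1-u_2$. Let $\Omega=\mu_5\times\la\sigma,\tau\ra$, where $\sigma$ and $\tau$ fix $z$ and
\[
\sigma:\ (x,y)\mapsto(\xi_8x,\xi_8^3y),\ \ u_2\leftrightarrow u_3;\qquad
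\tau:\ (x,y)\mapsto\tfrac1{\sqrt2}(x+y,x-y),\ \ u_1\leftrightarrow u_2.
\]
Both have determinant $1$, and $\mu_5\times\la\sigma\ra\sim U_4$.

\begin{lemma}\label{lem:omega}
The group $\Omega$ is admissible. The subgroup $T_2=\mu_5\times\la\sigma^4\ra$ is central, and $\Omega/T_2\cong S_4$ acts faithfully on the projective line with coordinates $(x:y)$.
\end{lemma}

\begin{proof}
On the $(x,y)$-plane, $\sigma\tau$ has trace $1$ and determinant $1$, hence eigenvalues $\xi_6^{\pm1}$. On the $u$-plane its eigenvalues are $\xi_3^{\pm1}$. So $(\sigma\tau)^3=\sigma^4=\Diag(-1,-1,1,1,1)$, which is central. Thus $\sigma^4=\tau^2=(\sigma\tau)^3=1$ in $\Omega/T_2$, and these relations present $S_4$. Now $\sigma$ has order $4$ on the projective line, and no proper quotient of $S_4$ has an element of order $4$. This proves the second assertion.

The generators permute the quartics $4x^2y^2$, $(x^2-y^2)^2$, $-(x^2+y^2)^2$ in the same way as $u_1,u_2,u_3$. So $\Omega$ fixes $F=Q+P+z^5$, where
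\begin{align*}
Q&=4x^2y^2u_1+(x^2-y^2)^2u_2-(x^2+y^2)^2u_3=(u_2-u_3)(x^4+y^4)+6u_1x^2y^2,\\
P&=u_1^5+u_2^5+u_3^5=5u_1u_2u_3(u_1^2+u_1u_2+u_2^2).
\end{align*}
At a singular point of $F=0$ we have $z=0$, and $(x,y)\neq0$ since $P$ is square-free. Then $(x:y)$ is a multiple root of $Q$. This forces $u_2=u_3$ or $3u_1=\pm(u_2-u_3)$, that is, the $u_i$ are $c,c,-2c$ in some order. From $Q=0$ we get $P=-30c^5=0$, so $u=0$. The $u$-derivatives now give $x^4+y^4=x^2y^2=0$, a contradiction.
\end{proof}

Next let $\Gamma$ be diagonal and admissible. For $h=\Diag(h_1,\dots,h_5)$ put $\varepsilon_i(h)=5[h_i=1]-1$. If $I=\{i\mid g_i=1\}$, then by definition
\[
m(g)=m_I:=\text{the mean of }\prod_{i\in I}\varepsilon_i\text{ over }\Gamma.
\]
We call $I$ the {\it type} of $g$. Clearly $m_\emptyset=1$, and $m_I=0$ for $|I|=1$, since $\varepsilon_i$ has mean zero: indeed this is the case $n=1$, $m'=0$ in the proof of Theorem \ref{thm:formula}.

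\begin{lemma}\label{lem:R}
For $k=0,1,2,3$ we have $\hh(R_k)=(1,101)$, $(1,21)$, $(21,1)$, $(101,1)$.
\end{lemma}

\begin{proof}
Exactly $5^{\max(0,k+1-j)}$ of the polynomials $f$ vanish at $j$ given points. Expanding the product gives $m_I=\sum_j(-1)^{|I|-j}\binom{|I|}j5^{\max(0,j-k-1)}$, which is $0$ for $1\leq|I|\leq k$. A nonzero $f$ has at most $k$ zeros. So the odd sum is $m(1)=204,44,4,4$. The even sum is the number of $f$ without zeros, namely $\sum_j(-1)^j\binom5j5^{\max(0,k+1-j)}=4,4,44,204$.
\end{proof}

\begin{lemma}\label{lem:T}
Let $T(H)$ be admissible and $N=|H|$. Let $p,q,p',q',r$ be the numbers of $(s,t)\in H$ with $s=1$, with $t=1$, with $s=\xi_5$, with $t=\xi_5$, and with $s=t^{\pm1}=\xi_5$. Then
\begin{align*}
1+h^{1,1}&=2N-4p'-4q'+8r+20r(5-p-q)/N,\\
1+h^{2,1}&=\bigl(90-20r+p(6p+4p')+q(6q+4q')\bigr)/N.
\end{align*}
\end{lemma}

\begin{proof}
The numbers $p',q',r$ are the same for every primitive fifth root of unity, as one sees by applying a power automorphism of $H$. On $\zeta\Diag(s,s^{-1},t,t^{-1},1)$, with $\zeta\in\mu_5$, we have
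\[
(\varepsilon_1\varepsilon_2,\ \varepsilon_3\varepsilon_4,\ \varepsilon_5)=
\begin{cases}
(1+15[s=1],\ 1+15[t=1],\ 4)&\text{if }\zeta=1,\\
(1-5[s=\zeta^{\pm1}],\ 1-5[t=\zeta^{\pm1}],\ -1)&\text{if }\zeta\neq1.
\end{cases}
\]
Taking means, we find
\[
m_{125}=\frac{12p+8p'}N,\qquad m_{345}=\frac{12q+8q'}N,\qquad m(1)=\frac{180-40r}N+m_{125}+m_{345}.
\]
The elements with $n(g)\geq3$ are the identity, $p-1$ elements of type $125$, and $q-1$ of type $345$. This gives $h^{2,1}$.

If $n(g)$ is even, then $\zeta\neq1$. For each of the four such $\zeta$ there are $N-2p'-2q'+2r$ elements of type $\emptyset$, and $2r$ elements $g$ of a type $\{i,j\}$ with $i\in\{1,2\}$, $j\in\{3,4\}$. In the latter case the scalar $\zeta$ acts on $W_g$ like the element $\zeta g^{-1}$ of $H$. So the mean can be taken over $H$ alone, and $m(g)=(25-5p-5q+N)/N$. This gives $h^{1,1}$.
\end{proof}

\begin{lemma}\label{lem:U}
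Let $U(H)$ be admissible and $N=|H|$. Let $p_i$ be the number of $h\in H$ with $h_i=1$, and let $p=p_1+p_2+p_3$. Then
\[
h^{1,1}=4N-2p+3,\qquad h^{2,1}=8(10+p_1^2+p_2^2+p_3^2)/N-2p+3.
\]
\end{lemma}

\begin{proof}
The $4N$ elements outside $H$ have type $\emptyset$. On $H$ we have $\varepsilon_4\varepsilon_5=16$, and only the identity has two of $h_1,h_2,h_3$ equal to $1$. Hence $m_{45}=4$, $m_{i45}=16p_i/N-4$ and $m(1)=(160+16p)/N-4$. These types occur $N+2-p$ times, $p_i-1$ times and once.
\end{proof}

Substituting into Lemmas \ref{lem:T} and \ref{lem:U} gives Table \ref{tab:diag}.

\begin{table}[ht]
\caption{Diagonal groups}\label{tab:diag}
{\small
\begin{tabular}[t]{|c|c|c|}
\hline
$\Gamma$&$N;\ p,q;\ p',q',r$&$\hh(\Gamma)$\\ \hline
$T_1$&$1;\ 1,1;\ 0,0,0$&$(1,101)$\\
$T_2$&$2;\ 1,2;\ 0,0,0$&$(3,59)$\\
$T_3$&$3;\ 1,1;\ 0,0,0$&$(5,33)$\\
$T_4$&$4;\ 1,4;\ 0,0,0$&$(7,47)$\\
$T_6$&$6;\ 1,2;\ 0,0,0$&$(11,19)$\\
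$T_{12}$&$12;\ 1,4;\ 0,0,0$&$(23,15)$\\
$T_5$&$5;\ 1,1;\ 1,1,1$&$(21,17)$\\
$T_{10}$&$10;\ 1,2;\ 1,2,1$&$(19,11)$\\
$T_{15}$&$15;\ 1,1;\ 1,1,1$&$(33,5)$\\
$T_{20}$&$20;\ 1,4;\ 1,4,1$&$(27,11)$\\ \hline
\end{tabular}
\quad
\begin{tabular}[t]{|c|c|c|}
\hline
$\Gamma$&$N;\ p,q;\ p',q',r$&$\hh(\Gamma)$\\ \hline
$T_{3,1}$&$3;\ 1,3;\ 0,0,0$&$(5,49)$\\
$T_{1,5}$&$5;\ 5,1;\ 0,1,0$&$(5,49)$\\
$T_{3,5}$&$15;\ 5,3;\ 0,3,0$&$(17,21)$\\
$T_{5,5}$&$25;\ 5,5;\ 5,5,2$&$(17,21)$\\ \hline\hline
$\Gamma$&$N;\ p_1,p_2,p_3$&$\hh(\Gamma)$\\ \hline
$U_1$&$4;\ 2,2,2$&$(7,35)$\\
$U_2$&$4;\ 1,1,2$&$(11,27)$\\
$U_3$&$8;\ 2,2,4$&$(19,21)$\\
$U_4$&$8;\ 1,1,4$&$(23,19)$\\ \hline
\end{tabular}
}
\end{table}

These values determine all the correction terms in \eqref{eq:sum}. Recall that a nontrivial abelian subgroup of $A_5$ has order $2$, $3$, $4$ or $5$.

\begin{lemma}\label{lem:perm}
Let $\Delta\rtimes S$ be one of the groups \eqref{eq:groups}, let $1\neq B\subset S$ be abelian, and let $Z$ be its centralizer in $\Delta$. Then $\delta(\Delta,B)$ is as follows:
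\[
\begin{array}{c|cccc}
&|B|=2&|B|=3&|B|=4&|B|=5\\ \hline
Z=\mu_5&\delta_2=(5,17)&\delta_3=(14,46)&\delta_4=(12,-12)&\delta_5=(4,4)\\
Z\neq\mu_5&\delta_2'=(17,5)&\delta_3'=(46,14)&&
\end{array}
\]
We have $Z\neq\mu_5$ exactly in these cases: $|B|=2$ for $R_2$, $R_3$; $|B|=3$ for $R_3$; $B=\la(13)(24)\ra$ for $T_3$, $T_{15}$, $T_{5,5}$; and $B=\la(14)(23)\ra$ for $T_5$, $T_{15}$, $T_{5,5}$.
\end{lemma}

\begin{proof}
The group $Z$ consists of the elements of $\Delta$ whose entries are constant on the orbits of $B$. For $R_k$ and the involution $i\mapsto-i$, this means that $f$ is even. For $T(H)$ and the three involutions of $V_4$, it means $s=t=1$, $s=t$ and $s=t^{-1}$ respectively. The last assertion follows. For $|B|\leq4$, Lemma \ref{lem:coprime} applies, so we may use \eqref{eq:sum} for $Z\times B$.

Case $|B|=2$. After renumbering, $B=\la(13)(24)\ra$ and $Z=\mu_5\times\la\Diag(s,s^{-1},s,s^{-1},1)\ra$, where $s$ has order $k=1$, $3$ or $5$. The product of this diagonal matrix and the involution has eigenvalues $-s,-s^{-1},s,s^{-1},1$. Since $s^4=s^{\pm1}$, we get $Z\sim T_k$ and $Z\times B\sim T_{2k}$. So $\delta=2\hh(T_{2k})-\hh(T_k)$, which is $(5,17)$ for $k=1$ and $(17,5)$ for $k=3,5$.

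Case $|B|=3$. We may take $B=\la(125)\ra$. Then $Z=T_{1,k}$ and $Z\times B\sim T_{3,k}$, with $k=1$ for $R_0$ and $k=5$ for $R_3$. So $\delta=3(5,49)-(1,101)$ or $\delta=3(17,21)-(5,49)$.

Case $|B|=4$. Here $Z\times B\sim U_1$, so $\delta=4(7,35)-(1,101)-3\delta_2=(12,-12)$.

Case $|B|=5$. Each of the $4|\Delta|$ elements $g\in\Delta B\setminus\Delta$ permutes the coordinate axes cyclically and has determinant $1$, so its characteristic polynomial is $x^5-1$. Its centralizer in $\Delta B$ is $\mu_5\times\la g\ra\sim R_1$. There are $4|\Delta|/20$ such centralizers, and each pair counted in $\delta$ lies in exactly one of them. Each contributes $25\hh(R_1)-5\hh(R_0)=(20,20)$ to $|\Delta|\delta$, so $\delta=(4,4)$.
\end{proof}

\begin{lemma}\label{lem:oct}
Let $B\subset\Omega/T_2\cong S_4$. If $B$ is not cyclic, then $\delta(T_2,B)=0$. If $B$ is generated by a transposition, a double transposition, a $3$-cycle or a $4$-cycle, then $\delta(T_2,B)$ is respectively
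\[
\eta_2=(11,11),\qquad\eta_2'=(11,35),\qquad\eta_3=(30,-2),\qquad\eta_4=(78,-18).
\]
\end{lemma}

\begin{proof}
Commuting elements of $\Omega$ are simultaneously diagonalizable on the $(x,y)$-plane, so they generate a cyclic subgroup of $S_4\subset\PGL(2,\C)$. The four kinds of cyclic subgroups are represented by $\tau$, $\sigma^2$, $\sigma\tau$, $\sigma$. Diagonalizing on the $(x,y)$-plane and on the $u$-plane shows that their preimages in $\Omega$ are conjugate to $U_1$, $T_4$, $T_6$, $U_4$. By \eqref{eq:sum},
\begin{align*}
\eta_2&=2(7,35)-(3,59),&\eta_2'&=2(7,47)-(3,59),\\
\eta_3&=3(11,19)-(3,59),&\eta_4&=4(23,19)-(3,59)-\eta_2'.\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Yu \cite{Yu15}]\label{thm:main}
Each of the following $43$ pairs equals $(h^{1,1}(\widehat{X/G}),h^{2,1}(\widehat{X/G}))$ for some smooth quintic threefold $X$, some Gorenstein subgroup $G\subset\Aut(X)$, and a crepant resolution $\widehat{X/G}$ of $X/G$:

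\smallskip
{\rm(1)} $(1,101)$, $(1,21)$, $(21,1)$, $(101,1)$, $(3,59)$, $(5,33)$, $(7,47)$, $(11,19)$, $(23,15)$, $(21,17)$, $(19,11)$, $(33,5)$, $(27,11)$, $(5,49)$, $(17,21)$, $(7,35)$, $(11,27)$, $(19,21)$, $(23,19)$;

\smallskip
{\rm(2)} $(7,27)$, $(5,13)$, $(3,19)$, $(1,5)$, $(19,3)$, $(5,1)$, $(11,3)$, $(59,3)$, $(49,5)$, $(41,1)$, $(29,5)$, $(15,3)$, $(5,25)$, $(11,15)$, $(13,17)$, $(15,11)$, $(25,5)$, $(21,5)$, $(17,13)$, $(17,9)$, $(9,29)$, $(9,41)$, $(13,13)$, $(19,7)$.
\end{theorem}

\begin{proof}
We take $G=\Gamma/\mu_5$, where $\Gamma$ is admissible by Lemma \ref{lem:smooth} or \ref{lem:omega}. The $19$ pairs in (1) come from the diagonal groups of Lemma \ref{lem:R} and Table \ref{tab:diag}. For the $24$ pairs in (2), let $\Gamma$ be the extension of $S$ by $\Delta$ specified in Table \ref{tab:main}. Its third column is the right-hand side of \eqref{eq:sum}, evaluated by Lemmas \ref{lem:perm} and \ref{lem:oct}. Dividing by $|S|$ gives the required pair.
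\end{proof}

\begin{remark}
For $\Gamma=R_1\rtimes D_{10}$, acting on the Fermat quintic, \eqref{eq:sum} gives
\[
\hh(\Gamma)=\tfrac1{10}\bigl((1,21)+5\delta_2+\delta_5\bigr)=(3,11).
\]
This can also be checked on $X$. The group $G$ has order $50$, and its elements of order $5$ act freely. Its $25$ involutions are conjugate, and each fixes a line and a plane quintic. Hence $h^{1,1}=1+2$, and the orbifold Euler number is $(-200-3\cdot25\cdot8)/50=-16$. So the list of $43$ pairs is not complete, contrary to the remark following the main theorem in the arXiv version of \cite{Yu15}. We make no claim about the completeness of the enlarged list.
\end{remark}

\begin{remark}
Replacing $R_k$ by $R_{3-k}$ interchanges the two entries of every term on the right of \eqref{eq:sum} except $\delta_4$. So $R_k\rtimes S$ and $R_{3-k}\rtimes S$ have mirror Hodge numbers exactly when $S$ contains no Klein four-group. This agrees with the parity condition observed in Yu's table by Ebeling and Gusein-Zade \cite{EG18} (cf.\ also \cite{BI21}).
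\end{remark}

\appendix

\section{The table of non-diagonal groups}

In the first two blocks of Table \ref{tab:main}, $\Gamma=\Delta\rtimes S$ is a subgroup of the corresponding group in \eqref{eq:groups}. In the last block, $\Gamma$ is the preimage in $\Omega$ of $S\subset S_4$. The coefficient of each correction term is the number of subgroups $B\subset S$ of that kind.

\begin{table}[ht]
\caption{Evaluation of \eqref{eq:sum}}\label{tab:main}
{\small
\begin{tabular}{|c|c|l|c|}
\hline
$\Delta$&$S$&$|S|\,\hh(\Gamma)$&$\hh(\Gamma)$\\ \hline
$R_0$&$A_4$&$(1,101)+3\delta_2+4\delta_3+\delta_4=(84,324)$&$(7,27)$\\
$R_0$&$A_5$&$(1,101)+15\delta_2+10\delta_3+5\delta_4+6\delta_5=(300,780)$&$(5,13)$\\
$R_1$&$C_2$&$(1,21)+\delta_2=(6,38)$&$(3,19)$\\
$R_1$&$C_5$&$(1,21)+\delta_5=(5,25)$&$(1,5)$\\
$R_2$&$C_2$&$(21,1)+\delta_2'=(38,6)$&$(19,3)$\\
$R_2$&$C_5$&$(21,1)+\delta_5=(25,5)$&$(5,1)$\\
$R_2$&$D_{10}$&$(21,1)+5\delta_2'+\delta_5=(110,30)$&$(11,3)$\\
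$R_3$&$C_2$&$(101,1)+\delta_2'=(118,6)$&$(59,3)$\\
$R_3$&$C_3$&$(101,1)+\delta_3'=(147,15)$&$(49,5)$\\
$R_3$&$V_4$&$(101,1)+3\delta_2'+\delta_4=(164,4)$&$(41,1)$\\
$R_3$&$A_4$&$(101,1)+3\delta_2'+4\delta_3'+\delta_4=(348,60)$&$(29,5)$\\
$R_3$&$A_5$&$(101,1)+15\delta_2'+10\delta_3'+5\delta_4+6\delta_5=(900,180)$&$(15,3)$\\ \hline
$T_3$&$\la(12)(34)\ra$&$(5,33)+\delta_2=(10,50)$&$(5,25)$\\
$T_3$&$V_4$&$(5,33)+2\delta_2+\delta_2'+\delta_4=(44,60)$&$(11,15)$\\
$T_5$&$\la(12)(34)\ra$&$(21,17)+\delta_2=(26,34)$&$(13,17)$\\
$T_5$&$V_4$&$(21,17)+2\delta_2+\delta_2'+\delta_4=(60,44)$&$(15,11)$\\
$T_{15}$&$\la(13)(24)\ra$&$(33,5)+\delta_2'=(50,10)$&$(25,5)$\\
$T_{15}$&$V_4$&$(33,5)+\delta_2+2\delta_2'+\delta_4=(84,20)$&$(21,5)$\\
$T_{5,5}$&$\la(13)(24)\ra$&$(17,21)+\delta_2'=(34,26)$&$(17,13)$\\
$T_{5,5}$&$V_4$&$(17,21)+\delta_2+2\delta_2'+\delta_4=(68,36)$&$(17,9)$\\ \hline
$T_2$&$C_2^2$, not normal&$(3,59)+2\eta_2+\eta_2'=(36,116)$&$(9,29)$\\
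$T_2$&$C_2^2$, normal&$(3,59)+3\eta_2'=(36,164)$&$(9,41)$\\
$T_2$&$A_4$&$(3,59)+3\eta_2'+4\eta_3=(156,156)$&$(13,13)$\\
$T_2$&$S_4$&$(3,59)+6\eta_2+3\eta_2'+4\eta_3+3\eta_4=(456,168)$&$(19,7)$\\ \hline
\end{tabular}
}
\end{table}

\begin{thebibliography}{BKR01}

\bibitem[BI21]{BI21} A. Basalaev and A. Ionov, {\it Mirror map for Fermat polynomial with non-abelian group of symmetries}, arXiv:2103.16884.

\bibitem[BD96]{BD96} V. V. Batyrev and D. I. Dais, {\it Strong McKay correspondence, string-theoretic Hodge numbers and mirror symmetry}, Topology {\bf 35} (1996), 901--929.

\bibitem[BKR01]{BKR01} T. Bridgeland, A. King and M. Reid, {\it The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. {\bf 14} (2001), 535--554.

\bibitem[CR11]{CR11} A. Chiodo and Y. Ruan, {\it LG/CY correspondence: the state space isomorphism}, Adv. Math. {\bf 227} (2011), 2157--2188.

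\bibitem[EG18]{EG18} W. Ebeling and S. M. Gusein-Zade, {\it A version of the Berglund-H\"ubsch-Henningson duality with non-abelian groups}, arXiv:1807.04097.

\bibitem[Gi88]{Gi88} P. Ginsparg, {\it Curiosities at $c=1$}, Nuclear Phys. B {\bf 295} (1988), 153--170.

\bibitem[GP90]{GP90} B. R. Greene and M. R. Plesser, {\it Duality in Calabi-Yau moduli space}, Nuclear Phys. B {\bf 338} (1990), 15--37.

\bibitem[IV90]{IV90} K. Intriligator and C. Vafa, {\it Landau-Ginzburg orbifolds}, Nuclear Phys. B {\bf 339} (1990), 95--120.

\bibitem[MO70]{MO70} J. Milnor and P. Orlik, {\it Isolated singularities defined by weighted homogeneous polynomials}, Topology {\bf 9} (1970), 385--393.

\bibitem[Mu17]{Mu17} D. Mukai, {\it Nonabelian Landau-Ginzburg orbifolds and Calabi-Yau/Landau-Ginzburg correspondence}, arXiv:1704.04889.

\bibitem[OY19]{OY19} K. Oguiso and X. Yu, {\it Automorphism groups of smooth quintic threefolds}, Asian J. Math. {\bf 23} (2019), 201--256.

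\bibitem[St12]{St12} A. Stapledon, {\it New mirror pairs of Calabi-Yau orbifolds}, Adv. Math. {\bf 230} (2012), 1557--1596.

\bibitem[Va89]{Va89} C. Vafa, {\it String vacua and orbifoldized LG models}, Modern Phys. Lett. A {\bf 4} (1989), 1169--1185.

\bibitem[Wa80]{Wa80} C. T. C. Wall, {\it A note on symmetry of singularities}, Bull. London Math. Soc. {\bf 12} (1980), 169--175.

\bibitem[Yu15]{Yu15} X. Yu, {\it McKay correspondence and new Calabi-Yau threefolds}, arXiv:1507.00577.

\end{thebibliography}

\end{document}
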